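\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\size}{\mathsf{size}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{The Simes Inequality for Two-Sided Gaussian Tests:\\ Exact Validity Under a Spectral Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

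\begin{abstract}
The Simes inequality underlies the multiple testing procedures of Hochberg, Hommel, and Benjamini and Hochberg. Whether it holds for two-sided Gaussian tests with arbitrary correlations is a long-standing question. We prove it for $m$ tests at level $\alpha$ whenever the largest eigenvalue of the correlation matrix is at most $\frac12(1-\alpha)(m/\alpha)^{c}$, where $c>0$ is an absolute constant. There is no remainder term, the matrix may be singular, and its entries may have any signs and lie arbitrarily close to $\pm1$. Two cases of the question are thereby settled. The inequality holds for \emph{every} correlation matrix at all levels below an inverse power of $m$, and it holds at \emph{every} fixed level when $m$ is large and the largest eigenvalue is at most a small power of $m$. In this range, equality occurs only when all correlations are $0$ or $\pm1$. The proof follows the test along random lines and writes its unused level as a sum over threshold crossings. Matrices with a dominant eigenvalue at a fixed level are not covered.
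\end{abstract}

\section{Introduction}

The Simes test \cite{simes} rejects the intersection of $m$ null hypotheses when the ordered $p$-values satisfy $p_{(s)}\le s\alpha/m$ for some $s$. Its validity at level $\alpha$ is the \emph{Simes inequality}
\begin{equation}
\PP\big(p_{(s)}\le s\alpha/m\ \text{ for some }1\le s\le m\big)\le\alpha .\label{EQ:simes}
\end{equation}
This inequality gives familywise error control for the procedures of Hochberg \cite{hochberg} and Hommel \cite{hommel88}. Its left-hand side is also the false discovery rate of the Benjamini--Hochberg procedure \cite{bh} under the global null. Equality holds for independent uniform $p$-values, while under unrestricted dependence the left-hand side can exceed $\alpha$ by a factor of order $\log m$ \cite{hommel83}.

The basic dependent model consists of two-sided tests based on $Z\sim\cN(0,\Sigma)$, where $\Sigma$ is a correlation matrix. The question whether \eqref{EQ:simes} always holds in this model goes back to the simulations and the conjecture in \cite{simes}. The answer is yes for $m=2$ \cite{sc,sarkarchang}, and when $(|Z_1|,\ldots,|Z_m|)$ is multivariate totally positive of order two \cite{sarkar} or positively regression dependent \cite{by}. Total positivity requires $\Sigma^{-1}$ to have nonpositive off-diagonal entries after a change of signs \cite{kr}, which is very restrictive. For large $m$, multiple tests with light-tailed, weakly dependent statistics behave approximately as under independence \cite{ch}. Such approximations cannot give \eqref{EQ:simes}, because the independent case leaves no room for error. The closest work we know is that of Zhang \cite{zhang}, who obtains exact inequalities by bounding the share of the rejection probability that belongs to each independent block of statistics. He also shows that the share of a single statistic can exceed $\alpha/m$, so a general proof cannot proceed one statistic at a time.

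\subsection{Contributions}

Let $\|\Sigma\|$ be the largest eigenvalue of $\Sigma$. We prove \eqref{EQ:simes} for two-sided Gaussian tests under the single condition
\begin{equation}
\frac{\alpha}{m}\le\left(\frac{1-\alpha}{2\|\Sigma\|}\right)^{C_\star},\label{EQ:condition}
\end{equation}
where $C_\star$ is an absolute constant, and we determine the cases of equality. No sign pattern, block structure, sparsity, invertibility, or distance of the correlations from $\pm1$ is assumed.

Since $\|\Sigma\|\le m$, condition \eqref{EQ:condition} covers all correlation matrices once $\alpha$ is polynomially small in $m$. It also covers any fixed level, such as $\alpha=0.05$, once $m$ is polynomially large in $\|\Sigma\|$. For the procedures of Hochberg and Hommel we obtain strong familywise error control below a level that depends on $\|\Sigma\|$ alone. The result falls short of the full conjecture: it says nothing about, for instance, four tests at level $0.05$, or about a strong common factor at a fixed level.

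The proof regards the statistics as one-dimensional projections of a standard Gaussian vector and moves this vector along one projection direction at a time. Along each line the number of rejections is a step function, and the unused level is exactly the expected weighted sum of its jumps. Downward jumps are what prevents an argument by positive dependence. We pair them with upward jumps by a change of sign, and show that the mismatch, summed over all statistics, is of smaller order than the gain.

\section{Preliminaries and Background}\label{SEC:prelim}

Write $\varphi$ for the standard normal density and $p(t):=2\int_t^\infty\varphi$, so that the $p$-values are $p(|Z_j|)$. The left-hand side of \eqref{EQ:simes} is denoted by $\size(\Sigma,\alpha)$. The entries of $\Sigma$ are $\rho_{jk}$, and $\sigma_{jk}:=(1-\rho_{jk}^2)^{1/2}$. We realize $Z_j=\langle v_j,G\rangle$ with unit vectors $v_j$ and a standard Gaussian vector $G$, and write $P_H$ for the orthogonal projection onto a subspace $H$. Throughout, $b\ge1$ is an upper bound on $\|\Sigma\|$, so that
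\begin{equation}
\sum_{j}\langle v_j,u\rangle^2\le b|u|^2\quad\text{for all }u.\label{EQ:bessel}
\end{equation}
We set
\[
a:=\alpha/m,\qquad \theta:=1-\alpha,\qquad K:=2b/\theta\ge2,\qquad \ell:=\sqrt{2\log(1/a)},
\]
and define thresholds $t_1>\dots>t_m>0$ by $p(t_s)=sa$. Note that $m\le1/a$.

\paragraph{Step-up counts.} For $x\in[-\infty,\infty]^m$ let $N_s(x):=\#\{j:|x_j|\ge t_s\}$. Let $R(x)$ be the largest $s$ with $N_s(x)\ge s$, or $0$ if there is none. The Simes test rejects when $R(Z)\ge1$. The \emph{rejection set} is $\cR(x):=\{j:|x_j|\ge t_{R(x)}\}$, taken to be empty if $R(x)=0$. The following facts follow from the maximality in the definition of $R$.
\begin{enumerate}[leftmargin=1.1cm,label=(S\arabic*)]
\item $|\cR(x)|=R(x)$, and both $R$ and $\cR$ are nondecreasing in every $|x_j|$.
\item Let $x'$ be obtained from $x$ by setting the coordinates in a nonempty set $A$ to $\infty$. Then $A\subseteq\cR(x)$ if and only if $|x_j|\ge t_{R(x')}$ for all $j\in A$, and in that case $R(x)=R(x')$.
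\item If increasing some moduli changes $R$, and $N_s$ is the only count that changes, then the new value of $R$ is $s$.
\end{enumerate}

\paragraph{Constants and Gaussian tails.} The letter $C$ denotes absolute constants, and $A\lesssim B$ means $A\le(K\ell)^CB$. Our estimates are made under the standing assumption
\begin{equation}
a\le K^{-C_0},\label{EQ:standing}
\end{equation}
where the absolute constant $C_0$ is chosen last. Thus $\ell$ is as large as we need, and $(K\ell)^C\le a^{-c}$ for each of the finitely many pairs of absolute constants $C,c>0$ that occur. For $t\ge0$ we have the standard bounds
\begin{equation}
1-t\le p(t)\le e^{-t^2/2},\qquad t\le-(\log p)'(t)=2\varphi(t)/p(t)\le1+t.\label{EQ:mills}
\end{equation}
They give
\begin{equation}
\theta\le t_s\le\ell,\qquad e^{-t_s^2/2}\le C\ell sa,\qquad t_s-t_{s+1}\ge\frac1{4\ell s},\qquad t_s\ge\frac\ell2\ \text{ if }s\le a^{-1/2}.\label{EQ:thresholds}
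\end{equation}

\paragraph{Gaussian H\"older inequality.} We use the following case of a theorem of Chen, Dafnis, and Paouris \cite[Theorem 1]{cdp}. If $V$ is a centered Gaussian vector with $\mathrm{Cov}(V)\preceq q\,\mathrm{diag}(\mathrm{Var}\,V_j)$, and the $f_j$ are nonnegative measurable functions, then
\begin{equation}
\EE\prod_jf_j(V_j)\le\prod_j\big(\EE f_j(V_j)^q\big)^{1/q}.\label{EQ:cdp}
\end{equation}

\section{The Size of the Simes Test}

\begin{theorem}[Simes inequality]\label{THM:main}
There is an absolute constant $C_\star\ge1$ with the following property. If $\alpha\in(0,1)$ and the $m\times m$ correlation matrix $\Sigma$ satisfy \eqref{EQ:condition}, then
\[
\size(\Sigma,\alpha)\le\alpha,
\]
with equality if and only if every entry of $\Sigma$ belongs to $\{-1,0,1\}$.
\end{theorem}

The proof is completed in Appendix \ref{SUBSEC:main_proof}, using the propositions of this section. We first record its two extreme cases.

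\begin{corollary}[Two regimes]\label{COR:regimes}
The Simes inequality holds for two-sided Gaussian tests in each of the following situations.
\begin{enumerate}[leftmargin=1cm]
\item \textbf{Arbitrary correlation:} $\Sigma$ is any correlation matrix and $\alpha\le(4m)^{-C_\star}$.
\item \textbf{Arbitrary level:} $\alpha\le\alpha_1<1$ and $\|\Sigma\|\le\frac12(1-\alpha_1)\,m^{1/C_\star}$.
\end{enumerate}
\end{corollary}

Both hypotheses imply \eqref{EQ:condition}, the first because $\|\Sigma\|\le m$ and $\alpha\le1/2$.

\begin{corollary}[Familywise error]\label{COR:fwer}
Let $Z\sim\cN(\mu,\Sigma)$ and test the hypotheses $\mu_j=0$ with the $p$-values $p(|Z_j|)$. If $\alpha\le(4\|\Sigma\|)^{-C_\star}$, then the procedures of Hochberg and Hommel have familywise error rate at most $\alpha$, for every $m$ and every $\mu$.
\end{corollary}

Indeed, either procedure can reject a true hypothesis only if the Simes test rejects the intersection of all true hypotheses \cite{hochberg,hommel88}. The corresponding principal submatrix has norm at most $\|\Sigma\|$, so it satisfies \eqref{EQ:condition}.

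\begin{remark}[Size of the constant]
The constant $C_\star$ can be extracted from the proof, but it is large and we have not tried to optimize it. The theorem should not be read as a numerical guarantee for a study of ordinary size.
\end{remark}

\subsection{A crossing formula}

Statistics that agree up to sign form a \emph{class}. Choose one representative from each class and call them $Y_1,\dots,Y_n$. Class $i$ has $n_i\le b$ members, by \eqref{EQ:bessel}. When we work with $Y$, the symbols $v_i$, $\rho_{il}$, and $\sigma_{il}$ refer to the representatives. We identify $y\in\RR^n$ with the vector in $\RR^m$ in which $y_i$ is repeated $n_i$ times.

Let $R_i(y)\ge1$ be the value of $R$ after $y_i$ is set to $\infty$, and for $z\ge0$ put
\[
\Psi_{i,z}(y):=\left(a-\frac{p(z)}{R_i(y)}\right)_+ .
\]
This function depends on $y$ only through the indicators $\one\{|y_k|\ge t_s\}$ with $k\ne i$. For any function $\Psi$ of these indicators, let $D_{k,s}\Psi$ be its value with $y_k$ set to $t_s$, minus its value with $y_k$ set just below $t_s$. By (S1) and (S3),
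\begin{equation}
0\le D_{l,s}\Psi_{i,z}\le\min\{a,p(z)\},\qquad D_{l,s}\Psi_{i,z}=0\ \text{ if }z\le t_s.\label{EQ:jump}
\end{equation}

\begin{definition}[Gain and error of a pair]\label{DEF:pair}
Suppose that $Y$ is nondegenerate and $i\ne l$. Write $\rho=|\rho_{il}|$ and $\sigma=\sigma_{il}$, and choose $\varsigma=\pm1$ with $\rho_{il}=\varsigma\rho$. Let
\[
f_s^\pm(z):=\frac1\sigma\,\varphi\Big(\frac{t_s\mp\rho z}{\sigma}\Big),\qquad
J_{s,z}(\zeta):=\EE\big[D_{l,s}\Psi_{i,z}(Y)\,\big|\,Y_i=\zeta,\ Y_l=\varsigma t_s\big].
\]
The gain and the error of the ordered pair $(i,l)$ are
\begin{align*}
M_{il}&:=\rho\sum_{s=1}^m\int_{t_s}^\infty\big(f_s^+(z)-f_s^-(z)\big)J_{s,z}(z)\,\dd z,\\
E_{il}&:=\rho\sum_{s=1}^m\int_{t_s}^\infty f_s^-(z)\big(J_{s,z}(z)-J_{s,z}(-z)\big)\,\dd z .
\end{align*}
\end{definition}

Conditional expectations are always defined by Gaussian regression. Since $f_s^+\ge f_s^-$, every gain is nonnegative.

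\begin{proposition}[Crossing formula]\label{PROP:crossing}
If $Y$ is nondegenerate, then for every $\alpha\in(0,1)$,
\[
\alpha-\size(\Sigma,\alpha)=\sum_{i=1}^nn_i\sum_{l\ne i}\big(M_{il}+E_{il}\big).
\]
In particular, $\size(\Sigma,\alpha)=\alpha$ when the representatives are independent.
\end{proposition}

This identity does not need \eqref{EQ:standing}. Its proof, in Appendix \ref{SUBSEC:crossing_proof}, starts from the leave-one-out decomposition of \cite{by} and counts crossings as in Rice's formula.

\subsection{Comparing gains and errors}

The gain produced by two statistics vanishes as they become identical. We therefore first exclude pairs that are nearly, but not exactly, identical.

\begin{definition}[Separated matrices]
The matrix $\Sigma$ is \emph{separated} if $\sigma_{il}\ge a^{1/4}$ for all distinct representatives $i,l$. For such a matrix, set
\[
r_i^2:=\sum_{l\ne i}\rho_{il}^2,\qquad S:=\sum_ir_i^2,
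\]
\[
\cB_1:=\big\{i:|\rho_{il}|>1/15\text{ for some }l\ne i\big\},\qquad
\cB_2:=\big\{i:|\rho_{il}|>0.35\text{ for some }l\ne i\big\}.
\]
Representatives $i$ and $l$ are \emph{distant} if $\min\{|\rho_{ik}|,|\rho_{lk}|\}\le0.005$ for every $k$, including $k=i$ and $k=l$.
\end{definition}

In the next two propositions we assume \eqref{EQ:standing}, that $\Sigma$ is separated, and that $Y$ is nondegenerate.

\begin{proposition}[Gains]\label{PROP:gain}
The following lower bounds hold.
\begin{enumerate}[leftmargin=1cm]
\item \textbf{Strong correlations:} $\sum_{l\ne i}M_{il}\gtrsim a^{1.875}$ for $i\in\cB_1$, and $\sum_{l\ne i}M_{il}\gtrsim a^{1.49}$ for $i\in\cB_2$.
\item \textbf{Weak correlations:} $M_{il}\gtrsim a^2\rho_{il}^2$ for distinct $i,l\notin\cB_1$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Errors]\label{PROP:error}
The following upper bounds hold for $i\ne l$.
\begin{enumerate}[leftmargin=1cm]
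\item \textbf{All pairs:} $|E_{il}|\lesssim a^2|\rho_{il}|$.
\item \textbf{Distant pairs:} $|E_{il}|\lesssim a^{2.4}|\rho_{il}|$ if $i,l\notin\cB_2$ are distant.
\item \textbf{Weak correlations:} $|E_{il}|\lesssim|\rho_{il}|\,r_i\,\big(a^{2.7}+a^3|\cB_1|^{1/2}\big)$ if $i,l\notin\cB_1$.
\end{enumerate}
\end{proposition}

These are proved in Appendices \ref{SUBSEC:gain_proof} and \ref{SUBSEC:error_proof}. The error of one pair may exceed its gain. After summation, however, the gains dominate (see Appendix \ref{SUBSEC:separated_proof}).

\begin{proposition}[Separated case]\label{PROP:separated}
If \eqref{EQ:standing} holds and $\Sigma$ is separated, then $\size(\Sigma,\alpha)\le\alpha-a^3S$.
\end{proposition}

To pass to a general matrix, we merge nearly identical statistics. Outside an event of very small probability, merging cannot turn a rejection into an acceptance. The proof of Theorem \ref{THM:main} shows that even this small probability can be absorbed.

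\section{Examples}

Fix any level $\alpha\in(0,1)$. In each example below, Theorem \ref{THM:main} gives the exact inequality \eqref{EQ:simes} as soon as $m\ge(2b/(1-\alpha))^{C_\star}$.

\begin{example}[Local dependence]
If every row of $\Sigma$ has at most $b$ nonzero entries, then $\|\Sigma\|\le b$. This includes banded matrices, and independent blocks of size at most $b$ with arbitrary correlations inside each block.
\end{example}

\begin{example}[Stationary sequences]
Let $\rho_{jk}=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\mathrm{i}(j-k)\omega}h(\omega)\,\dd\omega$, where the spectral density satisfies $0\le h\le b$. Then $\|\Sigma\|\le b$. Every stationary Gaussian autoregressive moving average process with unit variance is of this form.
\end{example}

\begin{example}[Regression residuals]
Let $Z$ be the vector of standardized least squares residuals in a Gaussian linear model with known variance. If all leverages are at most $1-1/b$, then $\|\Sigma\|\le b$. Here $\Sigma$ is singular, and it is typically dense with entries of both signs.
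\end{example}

\section{Summary and Concluding Remarks}

We proved the Simes inequality for two-sided Gaussian tests, with its equality cases, whenever the Bonferroni level $\alpha/m$ is below a fixed power of $(1-\alpha)/(2\|\Sigma\|)$. This settles the problem for all correlation matrices at polynomially small levels, and at all levels for large families with no dominant eigenvalue.

What remains open is the range in which $\|\Sigma\|/(1-\alpha)$ is at least of the order of a power of $m/\alpha$. The crossing formula is still exact there. Our estimates, however, lose powers of $\|\Sigma\|$, because we control the number of rejections only through its tail. Reaching strong factor models appears to require a comparison of upward and downward crossings at each value of that number separately.

\begin{thebibliography}{99}
\bibitem{simes} R.~J. Simes. An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika}, 73:751--754, 1986.
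\bibitem{hochberg} Y.~Hochberg. A sharper Bonferroni procedure for multiple tests of significance. \emph{Biometrika}, 75:800--802, 1988.
\bibitem{hommel88} G.~Hommel. A stagewise rejective multiple test procedure based on a modified Bonferroni test. \emph{Biometrika}, 75:383--386, 1988.
\bibitem{bh} Y.~Benjamini and Y.~Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. Roy. Statist. Soc. Ser. B}, 57:289--300, 1995.
\bibitem{hommel83} G.~Hommel. Tests of the overall hypothesis for arbitrary dependence structures. \emph{Biometrical Journal}, 25:423--430, 1983.
\bibitem{sc} E.~Samuel-Cahn. Is the Simes improved Bonferroni procedure conservative? \emph{Biometrika}, 83:928--933, 1996.
\bibitem{sarkarchang} S.~K. Sarkar and C.-K. Chang. The Simes method for multiple hypothesis testing with positively dependent test statistics. \emph{J. Amer. Statist. Assoc.}, 92:1601--1608, 1997.
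\bibitem{sarkar} S.~K. Sarkar. Some probability inequalities for ordered $\mathrm{MTP}_2$ random variables: a proof of the Simes conjecture. \emph{Ann. Statist.}, 26:494--504, 1998.
\bibitem{by} Y.~Benjamini and D.~Yekutieli. The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.}, 29:1165--1188, 2001.
\bibitem{kr} S.~Karlin and Y.~Rinott. Total positivity properties of absolute value multinormal variables with applications to confidence interval estimates and related probabilistic inequalities. \emph{Ann. Statist.}, 9:1035--1049, 1981.
\bibitem{ch} S.~Clarke and P.~Hall. Robustness of multiple testing procedures against dependence. \emph{Ann. Statist.}, 37:332--358, 2009.
\bibitem{zhang} X.~Zhang. Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513, 2026.
\bibitem{cdp} W.-K. Chen, N.~Dafnis, and G.~Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.}, 280:643--689, 2015.
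\end{thebibliography}

\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{PROP:crossing}}\label{SUBSEC:crossing_proof}

By (S1) and (S2),
\[
\size(\Sigma,\alpha)=\sum_in_i\pi_i,\qquad \pi_i:=\EE\,\frac{\one\{p(|Y_i|)\le aR_i(Y)\}}{R_i(Y)} .
\]
Fix $i$ and let $W_k:=Y_k-\rho_{ik}Y_i$, so that $W$ is independent of $Y_i$. Consider the random half-line
\begin{equation}
y_k(z):=\rho_{ik}z+W_k,\qquad z\ge0.\label{EQ:line}
\end{equation}
Since $Y$ and $-Y$ have the same law,
\[
\pi_i=\EE\int_0^\infty\frac{\one\{p(z)\le aR_i(y(z))\}}{R_i(y(z))}\,2\varphi(z)\,\dd z .
\]
The function $z\mapsto\Psi_{i,z}(y(z))$ vanishes at $z=0$, because $p(0)=1>am$, and it tends to $a$ at infinity. It has finitely many jumps, and between them its derivative is almost everywhere the integrand above. Hence $a-\pi_i$ is the expected sum of its jumps.

Jumps occur only when some $y_l(z)$ with $l\ne i$ and $\rho_{il}\ne0$ crosses one of the values $\pm t_s$. By nondegeneracy, almost surely no two crossings are simultaneous. Use the notation of Definition \ref{DEF:pair}. When $y_l$ crosses $\varsigma t_s$, its modulus increases and the jump is $D_{l,s}\Psi_{i,z}(y(z))$; we call this an \emph{upward} crossing. Its time has density $\rho f_s^+(z)$. Given that this time is $z$, the vector $y(z)$ has the law of $Y$ given $Y_i=z$ and $Y_l=\varsigma t_s$. The upward crossings of $y_l$ therefore contribute
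\begin{equation}
U_{il}:=\rho\sum_s\int_{t_s}^\infty f_s^+(z)J_{s,z}(z)\,\dd z,\label{EQ:upward}
\end{equation}
where the lower limit comes from \eqref{EQ:jump}. When $y_l$ crosses $-\varsigma t_s$, the jump is $-D_{l,s}\Psi_{i,z}(y(z))$, and the crossing time has density $\rho f_s^-(z)$. By the symmetry $Y\mapsto-Y$, the conditional expectation of this jump is $-J_{s,z}(-z)$. The two contributions add up to $M_{il}+E_{il}$. Summing over $l$ and $i$, and using $\sum_in_ia=\alpha$, proves the formula. \qed

\subsection{Auxiliary estimates}

We assume \eqref{EQ:standing} from now on. The first lemma bounds the number of rejections uniformly over a low-dimensional part of $G$.

\begin{lemma}[Number of rejections]\label{LEM:tail}
Let $H$ be a subspace of dimension at most $4$, and let $\varrho\ge\ell$. There is a random variable $T\le m$, depending only on $P_{H^\perp}G$, with the following properties.
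\begin{enumerate}[leftmargin=1cm]
\item If $u\in H$, $|u|\le\varrho$, and $x$ differs from $(\langle v_j,P_{H^\perp}G+u\rangle)_{j\le m}$ in at most $4b$ coordinates, then $R(x)\le T$.
\item For every $q\ge1$ there is a constant $C_q$ such that $\PP(T\ge s)\le(K\varrho)^{C_q}s^{-q}$ for all $s\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h:=\theta/(8\varrho)$ and $X:=\{j:\varrho|P_Hv_j|>h\}$. By \eqref{EQ:bessel}, $\sum_j|P_Hv_j|^2\le4b$, so $d:=|X|+4b\le(K\varrho)^C$. Put $V_j:=\langle v_j,P_{H^\perp}G\rangle$ and
\[
N_s':=\#\{j\notin X:|V_j|\ge t_s-h\},\qquad T:=\max\{s\le m:N_s'\ge s-d\}.
\]
Any $x$ as in the first claim has $N_s(x)\le N_s'+d$ for all $s$, which proves that claim.

We have $h<\theta\le t_s$ and $1+t_s\le2\varrho$. By \eqref{EQ:mills} and $\alpha\le e^{-\theta}$,
\[
\EE N_s'\le m\,p(t_s-h)\le s\alpha e^{\theta/4}\le se^{-3\theta/4}.
\]
The variables $V_j$, $j\notin X$, have variances at least $1/2$ and covariance matrix at most $bI$. Apply \eqref{EQ:cdp} with exponent $2b$. For $\lambda:=\theta/(8b)$, using $e^x-1\le xe^x$, we get
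\[
\EE e^{\lambda N_s'}\le\exp\Big(\frac{e^{\theta/4}-1}{2b}\,\EE N_s'\Big)\le\exp\big(\lambda se^{-\theta/2}\big).
\]
Therefore $\PP(N_s'\ge s-d)\le\exp(\lambda d-\lambda\theta s/4)$, which is at most $e^{-\lambda\theta s/8}$ for $s\ge8d/\theta$. Summing these bounds proves the second claim.
\end{proof}

Using the lemma with $\varrho=4\ell$ and $q=1$, we fix an integer $\tau$ such that
\begin{equation}
1\le\tau\le m,\qquad\tau\lesssim1,\qquad\PP(T\le\tau)\ge3/4\quad\text{for every }H.\label{EQ:tau}
\end{equation}
By \eqref{EQ:thresholds}, $t_\tau\ge\ell/2$.

We also need a bound on iterated differences. Let $i,k_1,\dots,k_q$ be distinct representatives, $q\le3$, and let $H$ be the span of their vectors. The operators $D_{k_\nu,s_\nu}$ commute. If $D_{k_1,s_1}\cdots D_{k_q,s_q}\Psi_{i,z}(y)\ne0$, then by (S3), for each $\nu$, some vector obtained from $y$ by altering only the classes $i,k_1,\dots,k_q$ has $R=s_\nu$. These classes contain at most $4b$ statistics. Lemma \ref{LEM:tail} with exponent $12$ and \eqref{EQ:jump} thus give, for $\varrho\ge\ell$ and $|u|\le4\varrho$,
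\begin{equation}
\EE\Big[\big|D_{k_1,s_1}\cdots D_{k_q,s_q}\Psi_{i,z}(Y)\big|\ \Big|\ P_HG=u\Big]\le(K\varrho)^C\,p(z)\prod_{\nu}s_\nu^{-4}.\label{EQ:differences}
\end{equation}

\begin{lemma}[Conditional densities]\label{LEM:density}
Let $I$ be a set of two or three representatives whose correlation matrix has smallest eigenvalue at least $1/2$. Suppose that for every $k\notin I$ the coefficients of the regression of $Y_k$ on $Y_I$ have absolute sum at most $\gamma\in(0,1/2]$. Let $\varrho\ge\ell$ and $\Omega:=ae^{\varrho^2/2}\ge1$. Condition on values of $Y_I$ of modulus at most $\varrho$, let $g_k$ be the conditional density of $Y_k$, and put $\bar g_{k,s}:=\max\{g_k(t_s),g_k(-t_s)\}$. Then, for every set $A$ of representatives outside $I$,
\begin{align}
\Big(\sum_{k\in A}\bar g_{k,s}^2\Big)^{1/2}&\le(K\varrho)^Cs\,\Big(a|A|^{1/2}+a^{(1-\gamma)^2}\Omega^{1/4}\Big),\label{EQ:dens}\\
\Big(\sum_{k\notin I}|g_k(t_s)-g_k(-t_s)|^2\Big)^{1/2}&\le(K\varrho)^Cs\,a^{(1-\gamma)^2}\Omega^{1/4}.\label{EQ:asym}
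\end{align}
The regression coefficients $(\beta_k)_{k\notin I}$ of any one variable of $Y_I$ satisfy $\sum_k\beta_k^2\le2b$. Finally, conditioning in addition on $Y_k=\pm t_s$ fixes the projection of $G$ onto the span of these variables' vectors at a point of norm at most $4\varrho$.
\end{lemma}

\begin{proof}
The conditioning fixes the projection of $G$ onto $\mathrm{span}\{v_j:j\in I\}$ at a point $u$ with $|u|^2\le6\varrho^2$. The conditional mean $\mu_k=\langle v_k,u\rangle$ satisfies $|\mu_k|\le\gamma\varrho$, and $\sum_k\mu_k^2\le6b\varrho^2$ by \eqref{EQ:bessel}. The conditional variance lies in $[1-\gamma^2,1]\subseteq[3/4,1]$. Hence $\bar g_{k,s}\le\exp(-(t_s-|\mu_k|)^2/2)$. The inequality $(t-\mu)^2\ge(1-\gamma)t^2-\frac{1-\gamma}{\gamma}\mu^2$ and \eqref{EQ:thresholds} give
\[
\bar g_{k,s}\le(C\ell sa)^{1-\gamma}(\Omega/a)^{\gamma(1-\gamma)}\le C\ell s\,a^{(1-\gamma)^2}\Omega^{1/4}.
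\]
All but at most $6b\varrho^2\ell^2$ indices have $|\mu_k|\le1/\ell$, and for those $\bar g_{k,s}\le C\ell sa$. This proves \eqref{EQ:dens}. The bound $|g_k(t_s)-g_k(-t_s)|\le3t_s|\mu_k|\bar g_{k,s}$ proves \eqref{EQ:asym}.

Next, $\beta_k=\langle v_k,w\rangle$, where $w$ belongs to the basis dual to $(v_j)_{j\in I}$. Since $|w|^2\le2$, \eqref{EQ:bessel} applies. The extra conditioning adds to $u$ an orthogonal component of squared norm at most $\frac43(t_s+\gamma\varrho)^2\le3\varrho^2$.
\end{proof}

If the off-diagonal entries in each row of the correlation matrix of $Y_I$ have absolute sum at most $\delta$, then the regression coefficients of $Y_k$ have absolute sum at most $(1-\delta)^{-1}\sum_{j\in I}|\rho_{jk}|$. Lemma \ref{LEM:density} therefore applies in the following three cases:
\begin{equation}
\begin{array}{lll}
\text{two distant indices outside }\cB_2: & \gamma=0.36, & (1-\gamma)^2>0.4;\\
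\text{two indices outside }\cB_1: & \gamma=1/7, & (1-\gamma)^2>0.7;\\
\text{three indices outside }\cB_1: & \gamma=3/13, & (1-\gamma)^2>0.5 .
\end{array}\label{EQ:cases}
\end{equation}
In \eqref{EQ:dens} we always have $a|A|^{1/2}\le a^{1/2}$.

\subsection{Proof of Proposition \ref{PROP:error}}\label{SUBSEC:error_proof}

Fix $i\ne l$ and use the notation of Definition \ref{DEF:pair}. For given $z$, put $\varrho:=\max\{z,\ell\}$ and $\Omega:=ae^{\varrho^2/2}$. On $[t_s,\ell]$ we have $p(z)\Omega^{1/2}\le sa$, and on $[\ell,\infty)$ we have $p(z)\Omega^{1/2}\le a^{1/2}e^{-z^2/4}$. Thus
\begin{equation}
\int_{t_s}^\infty(K\varrho)^Cp(z)\,\Omega^{1/2}\,\dd z\lesssim sa.\label{EQ:zint}
\end{equation}

\paragraph{Proof of 1.} Let $w:=(t_s+\rho z)/\sigma\ge t_s$. The conditionings in $J_{s,z}(\pm z)$ fix the projection of $G$ onto $\mathrm{span}(v_i,v_l)$ at points of norm at most $z+w$. By \eqref{EQ:differences},
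\[
J_{s,z}(\pm z)\le\big(K(\varrho+w)\big)^Cp(z)s^{-4}.
\]
Also $1/\sigma\le w/t_s\le Kw$, so $f_s^-(z)\le Kw\varphi(w)$. For any fixed exponent, the supremum of $(1+w)^C\varphi(w)$ over $w\ge t_s$ is at most a constant times $(1+t_s)^C\varphi(t_s)\lesssim sa$. Together with \eqref{EQ:zint}, this yields
\begin{equation}
\sum_s\int_{t_s}^\infty f_s^-(z)J_{s,z}(\pm z)\,\dd z\lesssim\sum_s(sa)^2s^{-4}\lesssim a^2,\label{EQ:downward}
\end{equation}
which proves the first claim.

\paragraph{Proof of 2.} In this part and the next, $\rho\le1/15$, so $f_s^-(z)\le2\varphi(t_s)\lesssim sa$. By \eqref{EQ:zint}, a bound
\begin{equation}
\sup_{|\zeta|\le z}|J_{s,z}'(\zeta)|\le(K\varrho)^Cs^{-4}p(z)\,\Omega^{1/2}\,\Delta\qquad\text{for all }s,z\label{EQ:goal}
\end{equation}
implies $|E_{il}|\lesssim a^2\rho\Delta$.

Given $Y_i=\zeta$ and $Y_l=\varsigma t_s$, the remaining representatives form a nondegenerate Gaussian vector. Its covariance does not depend on $\zeta$, and its $k$th mean has slope
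\[
\beta_k=(\rho_{ik}-\rho_{il}\rho_{lk})/\sigma^2
\]
in $\zeta$. The distributional derivative in $y_k$ of a function $\Psi$ of the threshold indicators is $\sum_{s'}(\delta_{t_{s'}}-\delta_{-t_{s'}})(y_k)\,D_{k,s'}\Psi$. Consequently,
\begin{equation}
J_{s,z}'(\zeta)=\sum_{k\ne i,l}\beta_k\sum_{s'}\Big(g_k(t_{s'})Q_{k,s'}(t_{s'})-g_k(-t_{s'})Q_{k,s'}(-t_{s'})\Big),\label{EQ:derivative}
\end{equation}
where $g_k$ is the conditional density of $Y_k$ and
\[
Q_{k,s'}(\xi):=\EE\big[D_{k,s'}D_{l,s}\Psi_{i,z}(Y)\,\big|\,Y_i=\zeta,\ Y_l=\varsigma t_s,\ Y_k=\xi\big].
\]
By \eqref{EQ:differences} and the last assertion of Lemma \ref{LEM:density},
\begin{equation}
|Q_{k,s'}(\pm t_{s'})|\le(K\varrho)^Cp(z)(ss')^{-4}.\label{EQ:Q}
\end{equation}
Apply the Cauchy--Schwarz inequality in $k$, using $\sum_k\beta_k^2\le2b$ and \eqref{EQ:dens} in the first case of \eqref{EQ:cases}, and then sum over $s'$. This gives \eqref{EQ:goal} with $\Delta=a^{0.4}$.

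\paragraph{Proof of 3.} Now $i,l\notin\cB_1$. Formulas \eqref{EQ:derivative} and \eqref{EQ:Q} remain valid. Moreover,
\[
\Big(\sum_{k\ne i,l}\beta_k^2\Big)^{1/2}\le2\big(r_i+\rho\sqrt b\big)\lesssim r_i .
\]
Write the bracket in \eqref{EQ:derivative} as
\begin{equation}
\big(g_k(t_{s'})-g_k(-t_{s'})\big)Q_{k,s'}(t_{s'})+g_k(-t_{s'})\big(Q_{k,s'}(t_{s'})-Q_{k,s'}(-t_{s'})\big).\label{EQ:split}
\end{equation}
We estimate the contributions to $\Delta$ in \eqref{EQ:goal} by Cauchy--Schwarz, using the second case of \eqref{EQ:cases}. By \eqref{EQ:asym} and \eqref{EQ:Q}, the first term of \eqref{EQ:split} contributes $r_ia^{0.7}$. By \eqref{EQ:dens} with $A=\cB_1$ and \eqref{EQ:Q}, the second term summed over $k\in\cB_1$ contributes $r_i(a|\cB_1|^{1/2}+a^{0.7})$.

For $k\notin\cB_1$ we differentiate once more. The derivative $Q_{k,s'}'(\xi)$ is given by the analogue of \eqref{EQ:derivative}, with three conditioning variables and third-order differences. For $|\xi|\le t_{s'}$, the third case of \eqref{EQ:cases}, together with \eqref{EQ:dens} and \eqref{EQ:differences}, gives
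\[
|Q_{k,s'}'(\xi)|\le(K\varrho)^Cp(z)(ss')^{-4}a^{1/2}\Omega^{1/4}.
\]
After increasing $C$, the same bound holds for $|Q_{k,s'}(t_{s'})-Q_{k,s'}(-t_{s'})|$. Also $\sum_k|\beta_k|\bar g_{k,s'}\le(K\varrho)^Cs'r_ia^{1/2}\Omega^{1/4}$ by \eqref{EQ:dens}. Hence the second term of \eqref{EQ:split}, summed over $k\notin\cB_1$, contributes $r_ia$. Altogether \eqref{EQ:goal} holds with $\Delta=r_i(a^{0.7}+a|\cB_1|^{1/2})$. \qed

\subsection{Proof of Proposition \ref{PROP:gain}}\label{SUBSEC:gain_proof}

\paragraph{Proof of 1.} Let $i\in\cB_1$ and choose $l\ne i$ maximizing $|\rho_{il}|$. Changing the sign of $Y_l$ if necessary, assume $\rho:=\rho_{il}>1/15$. Put $\sigma:=\sigma_{il}\ge a^{1/4}$ and $\eta:=\sigma/\ell$, and define
\[
L:=\big[(1-\rho)t_\tau-2\eta,\ (1-\rho)t_\tau-\eta\big],\qquad z_1:=t_\tau+\frac{t_1-t_\tau+2\eta}{\rho}.
\]
By \eqref{EQ:mills}, $t_1-t_\tau\le(\log\tau)/t_\tau$. Thus $z_1-t_\tau\le15(2+\log\tau)/t_\tau\le t_\tau$, and \eqref{EQ:mills} gives
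\[
p(z_1)\ge a\,e^{-45(2+\log\tau)}\gtrsim a .
\]
Follow the half-line \eqref{EQ:line} and condition on $W_l=w\in L$. Let $H=\mathrm{span}(v_i,v_l)$. For $z\le z_1$, the point of $H$ that corresponds to $y(z)$ has squared norm $z^2+w^2/\sigma^2\le9\ell^2$. The variable $T$ in \eqref{EQ:tau} is independent of $W_l$. So with conditional probability at least $3/4$ we have $T\le\tau$, and then $R_i(y(z))\le\tau$ for all $z\le z_1$.

\emph{A large jump occurs.} Suppose that $T\le\tau$. We have $0<y_l(z)\le z-\eta$ for $z\ge t_\tau$, and $y_l(z_1)\ge t_1$. Consider the rejection set with class $i$ set to $\infty$. Class $l$ lies outside it at $z=t_\tau$ and inside it at $z=z_1$, so it enters at some crossing time $z_0\in(t_\tau,z_1]$. The crossing need not be made by $y_l$. By (S1), however, it is an upward crossing, and $R_i$ increases strictly, to a value $r\in[2,\tau]$. Since $y_l(z_0)\ge t_r$, we have $z_0\ge t_r+\eta$, and hence $p(z_0)\le ra\,e^{-\eta}$. The jump at $z_0$ is therefore at least
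\[
\min\Big\{a-\frac{p(z_0)}r,\ \frac{p(z_0)}{r(r-1)}\Big\}\ge\min\Big\{\frac{a\eta}2,\ \frac{p(z_1)}{\tau^2}\Big\}\gtrsim a\sigma\ge a^{5/4}.
\]

\emph{Few indices account for it.} Let $X:=\{k\ne i:|P_Hv_k|>1/(4\ell^2)\}$. By \eqref{EQ:bessel}, $|X|\lesssim1$. Take $k\notin X\cup\{i\}$ and $z\le z_1$. Given $W_l=w$, the variable $y_k(z)$ has mean of modulus at most $1/\ell$ and variance in $[1/2,1]$. Its density at $\pm t_s$, for $s\le\tau$, is then $\lesssim a$. On $\{T\le\tau\}$ only these thresholds can produce jumps before $z_1$, and each jump is at most $a$. The expected sum of the upward jumps produced there by all such $k$ is thus
\[
\lesssim a^2\sum_k|\rho_{ik}|\le a^2\sqrt{bm}\lesssim a^{3/2}.
\]
By \eqref{EQ:standing}, this is less than a quarter of the lower bound on the jump at $z_0$. All upward jumps are nonnegative, so in the notation \eqref{EQ:upward},
\[
\sum_{k\in X}U_{ik}\gtrsim a\sigma\,\PP(W_l\in L).
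\]

\emph{Conclusion.} The interval $L/\sigma$ has length $1/\ell$, and its points have square at most $\frac{1-\rho}{1+\rho}\ell^2+4$. Hence $\PP(W_l\in L)\gtrsim a^{(1-\rho)/(1+\rho)}$, and
\[
\sum_{k\in X}U_{ik}\gtrsim\sigma a^{2/(1+\rho)}.
\]
If $\rho>0.8$, then $\sigma a^{2/(1+\rho)}\ge a^{1/4+10/9}\ge a^{1.49}$. If $\rho\le0.8$, then $\sigma\ge0.6$, and the exponent $2/(1+\rho)$ is at most $1.875$ for $\rho>1/15$ and at most $1.49$ for $\rho>0.35$. Finally, $U_{ik}-M_{ik}\lesssim a^2$ by \eqref{EQ:downward}, and $|X|\lesssim1$. As all gains are nonnegative, both bounds follow.

\paragraph{Proof of 2.} Let $i,l\notin\cB_1$, and assume again that $\rho=\rho_{il}\ge0$. Take $z\in[\ell,\ell+1/\ell]$ and $s\le\tau$. Then $0\le t_s-\rho z\le\sigma\ell$, so $f_s^+(z)\ge\varphi(\ell)\ge a/3$, and
\[
f_s^+(z)-f_s^-(z)=f_s^+(z)\big(1-e^{-2\rho zt_s/\sigma^2}\big)\ge\rho a/3 .
\]
It remains to show that $\sum_{s\le\tau}J_{s,z}(z)\gtrsim a$.

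Realize the laws of $Y$ given $Y_i=z$ and $Y_l=\xi$, for all $\xi\in[t_\tau,t_1]$, with the same residual $P_{H^\perp}G$, where $H=\mathrm{span}(v_i,v_l)$. Each other coordinate is then an affine function of $\xi$, with slope $\beta_k'$, say. The probability that one of them meets some $\pm t_{s'}$ with $s'\le\tau$ is at most
\[
2\sum_{s'\le\tau}\int_{t_\tau}^{t_1}\sum_{k\ne i,l}|\beta_k'|\,\bar g_{k,s'}\,\dd\xi\lesssim a^{1/2},
\]
by Lemma \ref{LEM:density} and the second case of \eqref{EQ:cases}. With probability at least $1/2$, this does not happen and $T\le\tau$. On that event only the first $\tau$ thresholds affect $R_i$, and the indicators of the other coordinates at these thresholds do not depend on $\xi$. The sum over $s\le\tau$ of $D_{l,s}\Psi_{i,z}$, with the $s$th term evaluated at $\xi=t_s$, therefore telescopes. Since $p(z)\le a$, it equals $p(z)(1/r-1/r')$, where $r$ and $r'$ are the values of $R_i$ for $y_l$ just below $t_\tau$ and for $y_l=t_1$. Class $l$ belongs to the second rejection set and not to the first, so $r<r'\le\tau$. The sum is thus at least $p(z)/\tau^2\gtrsim a$. Off the event its terms are nonnegative, which completes the proof. \qed

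\subsection{Proof of Proposition \ref{PROP:separated}}\label{SUBSEC:separated_proof}

We may assume that $Y$ is nondegenerate. Indeed, multiplying all correlations between distinct classes by $1-\delta$ makes $Y$ nondegenerate and preserves separation. It also preserves the bound $b$, since it replaces $\Sigma$ by a convex combination of $\Sigma$ and its block diagonal part. The size is continuous as $\delta\to0$, because the boundary of the rejection region lies in the null set $\bigcup_{j,s}\{|x_j|=t_s\}$.

By \eqref{EQ:bessel}, the pairs that meet $\cB_1$ contribute at most $2b|\cB_1|$ to $S$. Proposition \ref{PROP:gain} therefore gives
\begin{equation}
\sum_{i\ne l}n_iM_{il}\gtrsim a^{1.49}|\cB_2|+a^{1.875}|\cB_1|+a^2S.\label{EQ:total_gain}
\end{equation}
For the errors we use Proposition \ref{PROP:error}, together with
\[
n_i\le b,\qquad r_i^2\le b,\qquad\sum_{l\ne i}|\rho_{il}|\le a^{-1/2}r_i,\qquad S\le b/a.
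\]
There are three kinds of pairs.
\begin{enumerate}[leftmargin=1cm]
\item Pairs that meet $\cB_2$ contribute $\lesssim a^{1.5}|\cB_2|$, by the first error bound.
\item Consider the pairs that meet $\cB_1$ but not $\cB_2$. By \eqref{EQ:bessel}, each index is distant from all but at most $(200^2b)^2$ others. The first two error bounds show that these pairs contribute $\lesssim(a^2+a^{1.9})|\cB_1|$.
\item By the third error bound, the remaining pairs contribute
\[
\lesssim a^{2.2}S+a^{2.5}S|\cB_1|^{1/2}\le2a^{2.1}S+a^{2.9}S|\cB_1|\lesssim a^{2.1}S+a^{1.9}|\cB_1|.
\]
\end{enumerate}
In total,
\[
\sum_{i\ne l}n_i|E_{il}|\lesssim a^{1.5}|\cB_2|+a^{1.9}|\cB_1|+a^{2.1}S .
\]
Each exponent here exceeds the corresponding one in \eqref{EQ:total_gain} by at least $0.01$. For $C_0$ large, the total error is at most half of the total gain. Proposition \ref{PROP:crossing} now gives $\alpha-\size(\Sigma,\alpha)\gtrsim a^2S$, and hence $\alpha-\size(\Sigma,\alpha)\ge a^3S$. \qed

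\subsection{Proof of Theorem \ref{THM:main}}\label{SUBSEC:main_proof}

Take $b=\|\Sigma\|$ and $C_\star=2C_0$, with $C_0$ sufficiently large.

\paragraph{Merging.} Choose a maximal set of indices whose pairwise values $\sigma_{il}$ are at least $a^{1/4}$. Assign to each $j\le m$ an index $\kappa(j)$ in this set with $\sigma_{j\kappa(j)}<a^{1/4}$; members of the set are assigned to themselves. After changing signs we may assume $\rho_{j\kappa(j)}>0$. Put $\tilde Z_j:=Z_{\kappa(j)}$. Its correlation matrix $\tilde\Sigma$ is separated. By \eqref{EQ:bessel} its classes have at most $2b$ members, so $\|\tilde\Sigma\|\le2b^2$. The corresponding value of $K$ is at most $K^2$, so \eqref{EQ:standing} holds for both matrices. Let $S$ refer to $\tilde\Sigma$, and let
\[
\epsilon:=\max_j\sigma_{j\kappa(j)}<a^{1/4}.
\]
If $\epsilon=0$, then $\tilde\Sigma=\Sigma$. The theorem follows from Propositions \ref{PROP:crossing} and \ref{PROP:separated}, because $S=0$ exactly when all entries of $\Sigma$ lie in $\{-1,0,1\}$. Assume from now on that $\epsilon>0$. We must prove strict inequality. Note that $m\le1/a\le\epsilon^{-4}$, and that any fixed power of $K\ell$ is smaller than any fixed positive power of $1/\epsilon$.

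Let $\nu:=\min\{m,\lfloor\epsilon^{-1/8}\rfloor\}$. By \eqref{EQ:thresholds},
\begin{equation}
t_s-t_{s+1}>2\epsilon^{1/2}\qquad\text{for }s\le\nu,\ s<m.\label{EQ:gaps}
\end{equation}
Let $\cG$ be the event that $R(Z)\le\nu$ and $\max_j|Z_j-\tilde Z_j|\le\epsilon^{1/2}$. We have $\mathrm{Var}(Z_j-\tilde Z_j)\le2\epsilon^2$. A union bound and Lemma \ref{LEM:tail}, with $H=\{0\}$ and $q=1000$, give $\PP(\cG^c)\le\epsilon^{100}$.

On $\cG$, a rejection for $Z$ implies a rejection for $\tilde Z$. To see this, let $r=R(Z)\ge1$. If $\cR(Z)$ is a union of classes of $\tilde Z$, it contains their representatives, and so $N_r(\tilde Z)\ge r$. Otherwise the classes that meet $\cR(Z)$ contain at least $r+1$ indices. Each of these satisfies $|\tilde Z_j|\ge t_r-\epsilon^{1/2}\ge t_{r+1}$, so $N_{r+1}(\tilde Z)\ge r+1$. Combining this with Proposition \ref{PROP:separated} gives
\begin{equation}
\size(\Sigma,\alpha)\le\alpha-\epsilon^{12}S-\Gamma+\epsilon^{100},\qquad\Gamma:=\PP\big(R(\tilde Z)\ge1,\ R(Z)=0\big).\label{EQ:merge}
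\end{equation}
If $S\ge\epsilon^{80}$, we are done. It remains to bound $\Gamma$ from below when $S<\epsilon^{80}$.

\paragraph{Nearly independent representatives.} Choose $j$ with $\sigma_{ji}=\epsilon$, where $i=\kappa(j)$, and write $Z_j=\rho_{ij}Z_i+\epsilon V$ with $V$ standard normal. For representatives $k\ne i$, put $W_k:=Z_k-\rho_{ik}Z_i$. The pair $(W,V)$ is independent of $Z_i$. The covariance matrix of $W$ is within $2\epsilon^{40}$ of the identity in Frobenius norm. By Pinsker's inequality, the law of $W$ is within $2\epsilon^{40}$ of the standard Gaussian law in total variation.

Let $x^0$ and $x^\infty$ be the vectors equal to $W_k$ on each class $k\ne i$, and equal to $0$ and $\infty$, respectively, on class $i$. Let $\cA$ be the event that
\begin{enumerate}[leftmargin=1cm,label=(\alph*)]
\item $R(x^0)=0$;
\item $r:=R(x^\infty)\le\nu$;
\item no $|W_k|$ is within $2\epsilon^{1/2}$ of a threshold $t_s$ with $s\le\nu$;
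\item $|V|\ge\theta/10$.
\end{enumerate}
By (S1) and the independent case of Proposition \ref{PROP:crossing}, (a) fails with probability at most $\alpha+2\epsilon^{40}$. By Lemma \ref{LEM:tail} for $\tilde\Sigma$ with $H=\mathrm{span}(v_i)$, (b) fails with probability at most $\epsilon$. By \eqref{EQ:thresholds}, (c) fails with probability at most $C\ell\nu^2\epsilon^{1/2}+2\epsilon^{40}\le C\ell\epsilon^{1/4}$. Finally, (d) fails with probability at most $\theta/10$. Hence $\PP(\cA)\ge\theta/2$. The event $\cA$ is invariant under $(W,V)\mapsto(-W,-V)$, so $\PP(\cA,\,V<0)\ge\theta/4$.

Let $\cA'$ be the event that $\cA$ holds, $V<0$, and $t_r\le Z_i\le t_r+\theta\epsilon/20$. By independence and $\varphi(\ell+\epsilon)\ge a/4\ge\epsilon^4/4$,
\[
\PP(\cA')\ge\frac\theta4\cdot\frac{\theta\epsilon}{20}\cdot\frac{\epsilon^4}4\ge2\epsilon^6 .
\]
On $\cA'\cap\cG$, condition (c) ensures that outside class $i$ the vectors $Z$, $\tilde Z$, and $x^0$ have the same indicators at the first $\nu$ thresholds. Since $Z_i\ge t_r$, we get $N_r(\tilde Z)=N_r(x^\infty)=r$, so $R(\tilde Z)\ge1$. We claim that $R(Z)=0$. On $\cG$ it suffices to check that $N_s(Z)<s$ for $s\le\nu$.
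\begin{itemize}[leftmargin=1cm]
\item If $s>r$, then $N_s(Z)\le N_s(x^\infty)<s$.
\item If $s=r$, then $0<Z_j\le Z_i-\theta\epsilon/10<t_r$, so $N_r(Z)\le r-1$.
\item If $s<r$, every member of class $i$ has modulus at most $t_r+2\epsilon^{1/2}<t_s$, by \eqref{EQ:gaps}. So $N_s(Z)=N_s(x^0)<s$.
\end{itemize}
Thus $\Gamma\ge2\epsilon^6-\epsilon^{100}\ge\epsilon^6$, and \eqref{EQ:merge} gives $\size(\Sigma,\alpha)<\alpha$. \qed

\end{document}
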